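\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\e}{\epsilon}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wr}{Wr}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
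\newtheorem*{problem}{Strong Test Vector Problem for Newforms}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Newforms as Strong Test Vectors]{Newforms as Strong Test Vectors for Archimedean Rankin--Selberg Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\sigma$ be generic irreducible Casselman--Wallach representations of $\GL_n(F)$, with $F$ archimedean. Humphries and Jo showed that their newforms are weak test vectors for the $\GL_n\times\GL_n$ Rankin--Selberg integral. We prove that they are strong test vectors: for a suitable polynomial multiple of the Gaussian, the integral of the two newforms is exactly $L(s,\pi\times\sigma)$, whatever the ramification. The proof evaluates the integrals of the newforms against all such Schwartz functions by means of an Izergin determinant. We also construct strong test vectors in closed form for all induced representations of Langlands type. Finally, we show that newforms need not be strong test vectors over a nonarchimedean field once $n\geq3$.
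\end{abstract}

\maketitle

\section{Introduction}

\subsection{Newforms and Test Vectors}

Let $F$ be a local field, let $n\geq2$, and let $\pi$ and $\sigma$ be generic irreducible representations of $\GL_n(F)$. Whittaker functions $W\in\WW(\pi,\psi)$ and $W'\in\WW(\sigma,\overline\psi)$ and a Schwartz--Bruhat function $\Phi\in\mathscr S(F^n)$ determine the Rankin--Selberg integral
\[
\Psi(s,W,W',\Phi)=\int_{\mathrm N_n(F)\backslash\GL_n(F)}W(g)W'(g)\Phi(e_ng)\left|\det g\right|^s\,dg,
\]
where $e_n=(0,\ldots,0,1)$. It is an entire multiple of $L(s,\pi\times\sigma)$. In the terminology of Humphries and Jo \cite{HJ24}, the triple $(W,W',\Phi)$ is a \emph{strong test vector} if the integral equals $L(s,\pi\times\sigma)$. It is a \emph{weak test vector} if the integral equals the na\"ive $L$-function $L(s,\pi_\ur\times\sigma_\ur)$, where $\pi_\ur$ and $\sigma_\ur$ are spherical and have the same standard $L$-functions as $\pi$ and $\sigma$.

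For archimedean $F$, Jacquet \cite[Theorem 2.7]{Jac09} expressed $L(s,\pi\times\sigma)$ as a finite sum of such integrals. Explicit strong test vectors have been given in the following cases:
\begin{itemize}
\item for $n=2$, in \cite{Jac72,Zha01,Miy18,HIM22};
\item when both representations are unramified, by Stade \cite{Sta02}, and when one of them is, by Humphries \cite[Theorem 4.18]{Hum20};
\item for principal series whose minimal $K$-types are suitably related, by Ishii and Miyazaki \cite{IM22}.
\end{itemize}
For arbitrary $\pi$ and $\sigma$, the main theorem of \cite{HJ24} completes the Whittaker newforms $W_\pi^\circ$ and $W_\sigma^\circ$ to a weak test vector. The resulting integral differs from $L(s,\pi\times\sigma)$ by a polynomial factor whose degree grows with the ramification. It is natural to ask whether the newforms are responsible for this factor.

\begin{problem}
Decide whether there is some $\Phi\in\mathscr S(F^n)$ for which $(W_\pi^\circ,W_\sigma^\circ,\Phi)$ is a strong test vector.
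\end{problem}

We show that over $\R$ and $\CC$ there always is. Write $K_n$ for $\mathrm O(n)$ or $\mathrm U(n)$, put $d_F=[F:\R]$, and call $\Phi$ \emph{standard} if it is a polynomial in $v$ and $\overline v$ times $\Phi_\ur(v)=\exp(-d_F\pi v\,{}^t\overline v)$.

\begin{theorem}\label{thm:main}
Let $F$ be archimedean and let $\pi$ and $\sigma$ be generic irreducible Casselman--Wallach representations of $\GL_n(F)$. There is a $K_{n-1}$-invariant standard function $\Phi\in\mathscr S(F^n)$ such that
\[
\Psi(s,W_\pi^\circ,W_\sigma^\circ,\Phi)=L(s,\pi\times\sigma).
\]
\end{theorem}

\subsection{Explicit Evaluations}

For $x=(x_1,\ldots,x_d)$ and $y=(y_1,\ldots,y_{d'})$, set
\begin{equation}\label{eqn:K}
\KK(w;x,y)=\det\left((1+w)x_a^{h-1}-w(x_a+1)^{h-1}\prod_{b=1}^{d'}\frac{x_a+y_b-1}{x_a+y_b}\right)\Big/\det\left(x_a^{h-1}\right),
\end{equation}
where $1\leq a,h\leq d$. This is a polynomial in $w$ with constant term $1$, and its only poles lie along $x_a+y_b=0$. Up to normalisation, it is the modified Izergin determinant of \cite{BSV18}.

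In Section \ref{sect:prelim} we attach to $\pi$ a multiset $X_\pi^+$ of complex numbers if $F=\R$, and two multisets $X_\pi^\pm$ if $F=\CC$. Let $P\Phi_\ur$ be the Schwartz function in the weak test vector of \cite{HJ24}, and let $\Delta$ be the Euclidean Laplacian on $F^n$.

\begin{theorem}\label{thm:formula}
Let $F$ be archimedean and let $\pi$ and $\sigma$ be induced representations of Langlands type of $\GL_n(F)$. For all $w\in\CC$,
\[
\Psi\left(s,W_\pi^\circ,W_\sigma^\circ,\left(e^{w\Delta/(4\pi d_F)}P\right)\Phi_\ur\right)=L(s,\pi_\ur\times\sigma_\ur)\prod_\e\KK\left(w;X_\pi^\e,X_\sigma^{-\e}+s\right).
\]
The product has one factor if $F=\R$ and two if $F=\CC$.
\end{theorem}

The case $w=0$ is the theorem of Humphries and Jo, which we use as an input. The formula determines the integral of the newforms against every standard function (Remark \ref{rem:all}).

The function $\Phi$ in Theorem \ref{thm:main} is obtained from Theorem \ref{thm:formula} by the Euclidean algorithm, so it depends on the continuous parameters of $\pi$ and $\sigma$. If other Whittaker functions are allowed, both this step and the irreducibility hypothesis can be removed. In Theorem \ref{thm:explicit} we give a strong test vector in closed form for every pair of induced representations of Langlands type. Its Whittaker functions come from the minimal $K_n$-types through explicit differential operators. These operators and the Schwartz function depend only on the discrete parameters.

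\subsection{Comparison with the Nonarchimedean Setting}

Jo \cite[Theorem 1.1 (i)]{Jo21} proved that nonarchimedean newforms are weak test vectors. Strong test vectors built from newforms are given for certain cuspidal families by Groutides \cite{Gro26}. Theorem \ref{thm:main}, however, does not extend to all local fields.

\begin{theorem}\label{thm:padic}
Let $F$ be nonarchimedean with residue field of order $q\geq4$, and let $n\geq3$. There are irreducible tempered representations $\pi$ and $\sigma$ of $\GL_n(F)$ such that $\Psi(s,W_\pi^\circ,W_\sigma^\circ,\Phi)\neq L(s,\pi\times\sigma)$ for every $\Phi\in\mathscr S(F^n)$.
\end{theorem}

\subsection{Method of Proof and Global Applications}

We regard the newform as one component of an invariant tensor of Whittaker functions. Such tensors form a module over a degenerate affine Hecke algebra. This action goes back to Arakawa and Suzuki \cite{AS98}; versions for $\GL_n(\R)$ and $\GL_n(\CC)$ are due to Ciubotaru and Trapa \cite{CT09} and to Chan and Wong \cite{CW23}. Integration by parts yields a recursion for the Rankin--Selberg integrals of partial contractions of two tensors. We solve it with the determinant of Izergin \cite{Ize87} and the residue method of Korepin \cite{Kor82}. Writing \eqref{eqn:K} as a Wronskian then shows that its poles cancel all the zeroes of $L(s,\pi_\ur\times\sigma_\ur)/L(s,\pi\times\sigma)$.

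In Section \ref{sect:global} we deduce that two cuspidal newforms of coprime conductors represent the completed Rankin--Selberg $L$-function, with no condition at the infinite places.

\section{Preliminaries}\label{sect:prelim}

Until Section \ref{sect:padic}, $F$ is $\R$ or $\CC$. The character $\psi$, the Haar measures, and the Whittaker newforms are normalised as in \cite[\S\S2--3]{HJ24}.

\subsection{Signs and Derivatives}

For $F=\CC$ we use two \emph{signs} $\e\in\{+,-\}$. For $F=\R$ we identify $+$ with $-$, so that any two signs are both equal and opposite. Put $z^+=z$ and $z^-=\overline z$.

Let $e_{ab}$ be a matrix unit, and let $E_{ab}^\e$ be the derivative $\partial/\partial t^\e$ at $t=0$ of right translation by $1+te_{ab}$. On $\mathscr S(F^n)$ it acts as $v_a^\e\,\partial/\partial v_b^\e$, so that $E_{ab}^\e\Phi_\ur=-2\pi v_a^\e v_b^{-\e}\Phi_\ur$. The elements $E_{ab}^\e-E_{ba}^{-\e}$ lie in the complexified Lie algebra of $K_n$.

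Translating $W$, $W'$, and $\Phi$ by $g$ multiplies $\Psi$ by $\left|\det g\right|^{-s}$. Hence $\Psi$ is $K_n$-invariant, and for $E=E_{ab}^\e$,
\begin{equation}\label{eqn:parts}
\Psi(s,EW,W',\Phi)+\Psi(s,W,EW',\Phi)+\Psi(s,W,W',E\Phi)=-s\delta_{ab}\Psi(s,W,W',\Phi).
\end{equation}

\subsection{Representations and Segments}

An induced representation of Langlands type is a normalised parabolic induction $\pi=\pi_1\boxplus\cdots\boxplus\pi_r$ with $\Re(t_1)\geq\cdots\geq\Re(t_r)$, where the representation $\pi_i$ of $\GL_{n_i}(F)$ is
\begin{itemize}
\item $e^{\sqrt{-1}\kappa_i\arg}|\cdot|_\CC^{t_i}$ with $\kappa_i\in\Z$, if $F=\CC$;
\item $\sgn^{\kappa_i}|\cdot|^{t_i}$ with $\kappa_i\in\{0,1\}$, or the twisted discrete series $D_{\kappa_i}\otimes\left|\det\right|^{t_i}$ of weight $\kappa_i\geq2$, if $F=\R$.
\end{itemize}
Such a representation is isomorphic to its Whittaker model, and every generic irreducible representation is of this form \cite[\S2.2]{HJ24}. Throughout, $\pi$ and $\sigma$ are of Langlands type, and primes mark the data of $\sigma$.

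A \emph{segment} is a set of the form $\{a,a+1,\ldots,b\}\subset\CC$. To $\pi_i$ with $\kappa_i\neq0$ we attach the segment $S_i$ with $|\kappa_i|$ elements centred at $t_i$. Its last element is $b_i=t_i+(|\kappa_i|-1)/2$. For $F=\CC$, we give $S_i$ the sign of $-\kappa_i$. The multiset $X_\pi^\e$ is the union, with multiplicity, of the segments of sign $\e$. Two segments are \emph{linked} if their union is a segment different from both.

\begin{lemma}\label{lem:unlinked}
If $\pi$ is irreducible, then no two of its segments of the same sign are linked.
\end{lemma}

\begin{proof}
If $S_i$ and $S_j$ are linked and have the same sign, then $t_i-t_j$ is real and $|t_i-t_j|-|\kappa_i-\kappa_j|/2$ is an integer between $1$ and $\min\{|\kappa_i|,|\kappa_j|\}$. For $F=\R$, Speh's criterion, as stated in \cite[Theorem 1]{Pra17}, shows that $\pi$ is reducible. For $F=\CC$, we have $\pi_i\pi_j^{-1}(z)=z^a\overline z^b$ with integers satisfying $ab>0$. Then $\pi_i\boxplus\pi_j$ is reducible \cite[Theorem 6.2]{JL70}, and hence so is $\pi$.
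\end{proof}

By \cite[Theorems 2.1 and 2.3]{Jac09}, every quotient $\Psi(s,W,W',\Phi)/L(s,\pi\times\sigma)$ is entire. The comparison of gamma factors in the proof of \cite[Proposition 5.8]{HJ24} can be written as
\begin{equation}\label{eqn:Q}
\frac{L(s,\pi_\ur\times\sigma_\ur)}{L(s,\pi\times\sigma)}=Q(s),\qquad Q(s)=\prod_{(i,j)}\ \prod_{h=0}^{\min\{|S_i|,|S_j'|\}-1}\frac{s+b_i+b_j'-h}{2\pi},
\end{equation}
where $(i,j)$ runs over the pairs for which $S_i$ and $S_j'$ have opposite signs.

\subsection{Newforms and Weak Test Vectors}

The conductor exponent of $\pi$ is $c(\pi)=\sum_i|\kappa_i|$. By \cite[Theorems 4.7 and 4.15]{Hum20}, no $K_n$-type of spherical harmonics of degree less than $c(\pi)$ occurs in $\pi$, and the $K_{n-1}$-fixed vectors in the types of degree $c(\pi)$ form the line spanned by $W_\pi^\circ$.

Let $\omega_\pi$ and $\omega_\sigma$ be the central characters. Denote by $\PP_h$ the space of polynomials $R$ in $v$ and $\overline v$ that are homogeneous of degree $h$ and satisfy $R(zv)=(\omega_\pi\omega_\sigma)(z)^{-1}R(v)$ for $z\in K_1$. Its reproducing kernel $P_h\in\PP_h$ is characterised by
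\[
\int_{K_n}R(e_nk)\overline{P_h(e_nk)}\,dk=R(e_n)\qquad(R\in\PP_h).
\]
It is $K_{n-1}$-invariant and satisfies $P_h(e_nk^{-1})=\overline{P_h(e_nk)}$. Put $P=P_{c(\pi)+c(\sigma)}$. The theorem of Humphries and Jo \cite[Theorem 5.6]{HJ24} states that
\begin{equation}\label{eqn:HJ}
\Psi(s,W_\pi^\circ,W_\sigma^\circ,P\Phi_\ur)=L(s,\pi_\ur\times\sigma_\ur).
\end{equation}

\section{Tensors of Whittaker Functions}

\subsection{Invariant Tensors}

Let $\Lambda_\pi^\e$ be the Young diagram whose row lengths are the sizes of the segments of sign $\e$, and let $\Lambda_\pi$ be the disjoint union of these diagrams. We call its $c(\pi)$ boxes \emph{slots}, and write $\e(p)$ for the sign of a slot $p$.

Let $m=(m_I)$ be a family in $\WW(\pi,\psi)$ indexed by the maps $I:\Lambda_\pi\to\{1,\ldots,n\}$. For row vectors $v_p\in F^n$, put
\[
m[(v_p)]=\sum_Im_I\prod_pv_{p,I(p)}^{\e(p)}.
\]
We define $M_\pi$ to be the space of families with $\pi(k)m[(v_p)]=m[(v_pk^{-1})]$ for all $k\in K_n$. The group $\Sy_\pi$ of sign-preserving permutations of the slots acts on $M_\pi$. Write $I[p\to a]$ for the index obtained from $I$ by changing its value at $p$ to $a$. Differentiating the invariance gives
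\begin{equation}\label{eqn:k}
\left(E_{ab}^\e-E_{ba}^{-\e}\right)m_I=-\sum_{\substack{\e(p)=\e\\I(p)=a}}m_{I[p\to b]}+\sum_{\substack{\e(p)=-\e\\I(p)=b}}m_{I[p\to a]}.
\end{equation}
To \emph{contract} two slots of opposite signs is to set their indices equal and sum over the common value.

\begin{lemma}\label{lem:M}
The space $M_\pi$ is finite-dimensional and has the following properties.
\begin{enumerate}
\item[(i)] Every contraction of an element of $M_\pi$ vanishes.
\item[(ii)] There is an $\Sy_\pi$-invariant linear form $\ell$ on $M_\pi$ with $m[e_n,\ldots,e_n]=\ell(m)W_\pi^\circ$.
\item[(iii)] The $\Sy_\pi$-fixed tensors form a line, spanned by a tensor $m_\pi^\circ$ with $\ell(m_\pi^\circ)=1$.
\item[(iv)] The tensors that are alternating in each column of $\Lambda_\pi$ form a line $\CC m_\pi^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to the induced model. By Frobenius reciprocity, evaluation at the identity identifies $M_\pi$ with the invariants of $\prod_iK_{n_i}$ in $\pi_1\otimes\cdots\otimes\pi_r\otimes(\CC^n)^{\otimes\Lambda_\pi}$. The splitting $\CC^n=\bigoplus_i\CC^{n_i}$ decomposes this space according to the ways of assigning a block to each slot.

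The lowest $K_{n_i}$-type of $\pi_i$ has weight $\kappa_i$. So block $i$ has no invariant unless it receives at least $|\kappa_i|$ slots of the sign of $S_i$. If it receives exactly these, its invariants form a line of symmetric tensors. There are only $\sum_i|\kappa_i|$ slots, so $M_\pi$ is the representation of $\Sy_\pi$ induced from the trivial representation of the row stabiliser. This representation has one fixed line and, by the theory of Young symmetrisers, one line that is alternating in the columns. The same count shows that there is no nonzero invariant tensor with two fewer slots, which gives (i).

The span of the vectors $m[v,\ldots,v]$ is $K_n$-stable and involves only spherical harmonics of degree at most $c(\pi)$. As $m[e_n,\ldots,e_n]$ is $K_{n-1}$-fixed, (ii) follows. Finally, if $m$ is $\Sy_\pi$-fixed and $\ell(m)=0$, then $m[v,\ldots,v]=0$ for all $v$, and $m=0$ by polarisation.
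\end{proof}

\subsection{The Action of the Hecke Algebra}

Number the slots of each sign $1,2,\ldots$. A relation $q>p$ will always refer to slots of the same sign. Put $n_F=(n+d_F-2)/2$ and define
\[
(\sL_pm)_I=\sum_{a=1}^nE_{a,I(p)}^{\e(p)}m_{I[p\to a]},\qquad\sx_p=\sL_p+n_F+\sum_{q>p}(p\,q).
\]
The operator $\sL_p$ is the invariant element $\sum_{a,b}E_{ab}^{\e(p)}\otimes E_{ba}^{\e(p)}$ acting on $\pi$ and the slot $p$. The transposition $(p\,q)$ is the same element acting on two slots. So these operators preserve $M_\pi$.

The $\sx_p$ commute with each other. This is clear for distinct signs. If $q>p$, it holds because $\sx_q$ commutes with the diagonal action of $\GL_n(F)$ on $\pi$ and the slots after $p$. For $s_p=(p\ p+1)$ we have $s_p\sx_p=\sx_{p+1}s_p+1$, and $s_p$ commutes with $\sx_q$ for $q\neq p,p+1$. Therefore
\begin{equation}\label{eqn:hecke}
s_pf(\sx)=(s_pf)(\sx)s_p+\frac{f-s_pf}{x_p-x_{p+1}}(\sx)
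\end{equation}
for every polynomial $f$.

Let $\rho(u)=1+1/u$. For a rational function $f$, let $\langle f\rangle$ be the average over $\Sy_\pi$ of $f\prod_{q>p}\rho(x_p-x_q)$. The next lemma combines Macdonald's formula for spherical functions with a calculation of the kind made in \cite{AS98,CT09,CW23}.

\begin{lemma}\label{lem:spectrum}
We have $\langle1\rangle=1$. If the polynomial $f$ is $\Sy_\pi$-invariant, then $f(\sx)m_\pi^\circ=f(X_\pi)m_\pi^\circ$, where the variables of sign $\e$ are evaluated at $X_\pi^\e$. For every polynomial $f$, we have $\ell(f(\sx)m_\pi^\circ)=\langle f\rangle(X_\pi)$.
\end{lemma}

\begin{proof}
Embed $\pi$ in a principal series by means of
\[
D_\kappa\otimes\left|\det\right|^t\subset|\cdot|^{t+(\kappa-1)/2}\boxplus\sgn^\kappa|\cdot|^{t-(\kappa-1)/2}.
\]
Let $I$ be the index that is nondecreasing on the slots of each sign and that sends $|\kappa_i|$ slots of the sign of $S_i$ to the last coordinate of block $i$. Put $\lambda(m)=m_I(1)$.

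We have $\lambda(m_\pi^\circ)\neq0$. By the proof of Lemma \ref{lem:M}, this can be checked one block at a time, and it is clear for characters. For $D_\kappa$, the invariant is the sum of $\varphi\otimes(\sqrt{-1},1)^{\otimes\kappa}$ and its translate by $\diag(-1,1)$, where $\varphi$ is an $\mathrm{SO}(2)$-eigenvector. Each summand contributes $\varphi(1)\neq0$.

Fix a slot $p$ of sign $\e$, with $b=I(p)$ in block $i$. On values at the identity, $E_{ab}^{\pm}$ gives zero for $a<b$, and $E_{bb}^\e$ gives the scalar
\[
a_i-\frac{d_F-1}2+\frac{n+1}2-b,
\]
where $a_i$ is the first element of $S_i$. For $a>b$ we may thus replace $E_{ab}^\e$ by $E_{ab}^\e-E_{ba}^{-\e}$ and apply \eqref{eqn:k} to $m_{I[p\to a]}$. The second sum there vanishes at the identity, because it leaves block $i$ with too few slots. The first sum gives $-\lambda(m)-\sum_{I(q)=a}\lambda((p\,q)m)$, with $q$ of sign $\e$. Summing over $a$, we obtain
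\[
\lambda(\sx_pm)=\left(a_i+\#\{q>p:I(q)=b\}\right)\lambda(m).
\]
These eigenvalues run through $X_\pi$. If $f$ is invariant, then $f(\sx)m_\pi^\circ$ is a multiple of $m_\pi^\circ$ by \eqref{eqn:hecke} and Lemma \ref{lem:M} (iii). Applying $\lambda$ shows that the multiple is $f(X_\pi)$.

In general, \eqref{eqn:hecke} gives $s_pf(\sx)m_\pi^\circ=(T_pf)(\sx)m_\pi^\circ$, where $T_p=1+\rho(x_{p+1}-x_p)(s_p-1)$. The $T_p$ define the usual action $\tau\mapsto T_\tau$ of $\Sy_\pi$ in the polynomial representation of the Hecke algebra, and its invariants are the symmetric functions. Hence $\sum_\tau T_\tau f=\sum_\tau\tau(cf)$ for a rational function $c$ independent of $f$. The longest permutation $\tau_0$ occurs only in $T_{\tau_0}$, with coefficient $\prod_{q>p}\rho(x_q-x_p)$. So $c=\prod_{q>p}\rho(x_p-x_q)$, and the average of the $T_\tau f$ is $\langle f\rangle$. This gives $\langle1\rangle=1$, and the last assertion follows from the invariance of $\ell$.
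\end{proof}

\section{Izergin Determinants}

\subsection{Summation Identities}

For two $j$-tuples $x$ and $y$, the Izergin determinant is
\[
Z_j(x,y)=\frac{\prod_{a,b}(x_a+y_b-1)}{\prod_{a<b}(x_a-x_b)(y_a-y_b)}\det\left(\frac1{(x_a+y_b)(x_a+y_b-1)}\right),
\]
with $Z_0=1$. For tuples of lengths $d$ and $d'$ and subsets $I$ and $J$ of their index sets, put $\rho_I(x)=\prod_{a\in I,\,a'\notin I}\rho(x_a-x_{a'})$ and
\[
\KK_j(x,y)=\sum_{|I|=|J|=j}\rho_I(x)\rho_J(y)Z_j(x_I,y_J).
\]
Identities of the following type are familiar from the six-vertex model; compare \cite{BSV18}. We give a proof in our normalisation.

\begin{lemma}\label{lem:izergin}
We have $\KK(w;x,y)=\sum_jw^j\KK_j(x,y)$. If $d=d'=j\geq1$, then
\[
\KK_{j-1}(x,y)=Z_j(x,y)\sum_{a=1}^j(x_a+y_a).
\]
\end{lemma}

\begin{proof}
Expanding \eqref{eqn:K} by multilinearity in the rows gives
\[
\KK(w;x,y)=\sum_I(1+w)^{d-|I|}(-w)^{|I|}\rho_I(x)\prod_{a\in I}\prod_b\frac{x_a+y_b-1}{x_a+y_b}.
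\]
Thus $\KK-1$ has negative total degree in $(x,y)$, while $Z_j$ and $\KK_j$ have total degree at most $-j$. All these functions are symmetric in $x$ and in $y$. Their apparent simple poles along $x_a=x_{a'}$ and $y_b=y_{b'}$ are therefore absent, and only simple poles along $x_a+y_b=0$ remain.

Let a hat denote omission of the first variable, and let $\Pi=\prod_{a>1}\rho(x_1-x_a)\prod_{b>1}\rho(y_1-y_b)$. From the formulae above, the residues of $Z_j$, $\KK_j$, and $\KK$ at $x_1=-y_1$ are respectively
\[
\Pi Z_{j-1}(\hat x,\hat y),\qquad\Pi\KK_{j-1}(\hat x,\hat y),\qquad w\Pi\KK(w;\hat x,\hat y).
\]
The second identity is immediate for $j=1$. In every other case, the difference of the two sides of either identity has negative degree. It has no poles, by induction on $\min\{d,d'\}$, so it is zero.
\end{proof}

\subsection{Poles}

The next proposition is the reason that newforms attain the true $L$-function.

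\begin{proposition}\label{prop:poles}
Let $S_1,\ldots,S_r$ and $S_1',\ldots,S_{r'}'$ be two families of pairwise unlinked segments, with last elements $b_i$ and $b_j'$. Let $x$ and $y$ list their elements with multiplicity. Given $s_0\in\CC$, let $o$ be the number of pairs $(i,j)$ for which
\[
s_0+b_i+b_j'\in\{0,1,\ldots,\min\{|S_i|,|S_j'|\}-1\}.
\]
Then $\ord_{s=s_0}\KK(w;x,y+s)\leq-o$ for all but countably many $w$.
\end{proposition}

\begin{proof}
We may suppose that $r\geq1$ and $w\neq0,-1$. Write $z=w/(1+w)=e^{-\theta}$ and $\phi(T)=\prod_b(T+s+y_b-1)$. We first express $\KK$ as a Wronskian.

Order the $S_i$ by nonincreasing length, and put $\widetilde S_i=S_i\cup\{b_i+1\}$. As the $S_i$ are unlinked, any two of the $\widetilde S_i$ are nested or disjoint. Let $\delta_i$ be the number of $i'<i$ with $S_{i'}\supset S_i$. For each $c\in\CC$, the $\delta_i$ with $c\in\widetilde S_i$ are distinct and form an initial interval of $\{0,1,\ldots\}$. The same holds for the $\delta_i$ with $c\in S_i$. Set
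\[
R=\prod_a(T-x_a),\quad\widetilde R=R\prod_i(T-b_i-1),\quad A=\CC[T]/(R),\quad\widetilde A=\CC[T]/(\widetilde R).
\]
We view elements of these algebras as collections of jets. Let $e_{i,c}$ have jet $(T-c)^{\delta_i}$ at $c$ and jet zero elsewhere. The $e_{i,c}$ with $c\in\widetilde S_i$ form a basis of $\widetilde A$, and those with $c\in S_i$ form a basis of $A$.

The map $\nabla:\widetilde A\to A$ given by $\nabla f=f(T)-zf(T+1)$ is well defined. By the description of the $\delta_i$, it satisfies $\nabla e_{i,c}=e_{i,c}-ze_{i,c-1}$, where a term on the right is omitted if its second index is not in $S_i$. So the kernel of $\nabla$ has the basis
\[
g_i=\sum_{c\in\widetilde S_i}z^{b_i+1-c}e_{i,c}\qquad(1\leq i\leq r).
\]

Write $\doteq$ for equality up to a nonzero factor independent of $s$, and take $s$ such that $\phi$ is invertible in $\widetilde A$. Then $\KK(w;x,y+s)$ is $(1+w)^d$ times the determinant, in monomial bases, of the map $f\mapsto\phi\nabla(f/\phi)$ from polynomials of degree less than $d$ to $A$. This is \eqref{eqn:K} when the $x_a$ are distinct, and follows by continuity in general.

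Extend this map to $\widetilde A\to\CC^r\oplus A$ by also recording the coefficients of the $e_{i,b_i+1}$ in $f/\phi$. For $\phi=1$ the extended map is unitriangular in the bases $e_{i,c}$. Its determinant in these bases is therefore
\[
\det(\phi\mid A)/\det(\phi\mid\widetilde A)=\prod_i\phi(b_i+1)^{-1}.
\]
It sends $\phi g_1,\ldots,\phi g_r$ to the standard basis of $\CC^r$. Identifying $\bigwedge^{d+r}\widetilde A$ with $\CC$, we obtain
\[
\KK(w;x,y+s)\prod_i\phi(b_i+1)\doteq\phi g_1\wedge\cdots\wedge\phi g_r\wedge1\wedge T\wedge\cdots\wedge T^{d-1}.
\]
Let $\Res$ denote the sum of the residues in $\CC$. The polynomials of degree less than $d$ are the common kernel of the $r$ linear forms $f\mapsto\Res(T^hf/\widetilde R)$ with $0\leq h<r$. So the right-hand side is $\doteq\det(\Res(T^h\phi g_i/\widetilde R))_{h,i}$.

Let $N$ be the nilpotent operator that multiplies the jet at each $c$ by $T-c$. It commutes with $\nabla$, so $e^{\theta N}$ acts on $\ker\nabla$ with determinant $1$. Moreover,
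\[
e^{\theta N}g_i=e^{-\theta(b_i+1)}e^{\theta T}f_i,\qquad\text{where }f_i=\sum_{c\in\widetilde S_i}e_{i,c}.
\]
We may thus replace $g_i$ by $e^{\theta T}f_i$ in the last determinant. The transform $f\mapsto\Res(e^{\theta T}f/\widetilde R)$ embeds $\widetilde A$ in the entire functions of $\theta$. Let $\Wr$ be the linear map on $\bigwedge^r\widetilde A$ given by the Wronskian of the transforms. We have shown that
\begin{equation}\label{eqn:wronskian}
\KK(w;x,y+s)\doteq\frac{\Wr(\eta(s))(\theta)}{\prod_i\phi(b_i+1)},\qquad\eta(s)=\phi f_1\wedge\cdots\wedge\phi f_r.
\end{equation}

The vector $\eta(s)$ is a polynomial in $s$ and does not depend on $\theta$. Its first nonzero Taylor coefficient at $s_0$ is a limit of decomposable vectors, so it is decomposable. Linearly independent entire functions have a nonzero Wronskian. Hence, for $\theta$ outside a discrete set, the numerator in \eqref{eqn:wronskian} has the same order at $s_0$ as $\eta(s)$.

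To bound this order, choose any $c_i\in\widetilde S_i$. The coefficient of $e_{i,c_i}$ in $\phi f_{i'}$ vanishes unless $c_i\in\widetilde S_{i'}$ and $\delta_{i'}\leq\delta_i$, which forces $i'\leq i$. For $i'=i$ it is $\phi(c_i)$. So $\prod_i\phi(c_i)$ is a coordinate of $\eta(s)$, and
\begin{equation}\label{eqn:order}
\ord_{s=s_0}\KK(w;x,y+s)\leq\sum_i\left(\ord_{s=s_0}\phi(c_i)-\ord_{s=s_0}\phi(b_i+1)\right).
\end{equation}
The order of $\phi(c)$ is the number of segments $S_j''=1-s_0-S_j'$ that contain $c$. If a family of pairwise unlinked segments covers a segment, then one of its members does. We can therefore choose $c_i$ to lie only in those $S_j''$ that contain all of $\widetilde S_i$.

The right-hand side of \eqref{eqn:order} is then minus the number of pairs $(i,j)$ with $b_i+1\in S_j''$ and $\widetilde S_i\not\subset S_j''$. The first condition says that $h=s_0+b_i+b_j'$ is an integer with $0\leq h<|S_j'|$. As $S_j''$ begins at $b_i+1-h$, the second condition then says that $h<|S_i|$. The number of such pairs is $o$.
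\end{proof}

\section{Rankin--Selberg Integrals}

\subsection{A Recursion for Partial Contractions}

A \emph{matching} $\mu$ is a set of disjoint pairs $(p,q)\in\Lambda_\pi\times\Lambda_\sigma$ of slots of opposite signs. For $m\in M_\pi$ and $m'\in M_\sigma$, form $\xi_\mu(m,m')$ by contracting the matched pairs in $m\otimes m'$ and inserting the variable $v\in F^n$ in all other slots. It is a $K_n$-invariant element of
\[
\WW(\pi,\psi)\otimes\WW(\sigma,\overline\psi)\otimes\PP_h,\qquad h=c(\pi)+c(\sigma)-2|\mu|.
\]
Extending $\Psi$ linearly to tensors, we put $B_\mu(m,m')=\Psi(s,\xi_\mu(m,m')\Phi_\ur)$. We view $B_\mu$ as a linear form on $M_\pi\otimes M_\sigma$.

\begin{lemma}\label{lem:average}
Every $K_n$-invariant $\xi\in\WW(\pi,\psi)\otimes\WW(\sigma,\overline\psi)\otimes\PP_h$ is the $K_n$-average of $\xi(e_n)\otimes P_h$. In particular,
\[
B_\varnothing(m,m')=\ell(m)\ell(m')L(s,\pi_\ur\times\sigma_\ur).
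\]
\end{lemma}

\begin{proof}
The value of the average at $e_nk_0$ is
\[
\int_{K_n}\xi(e_nk^{-1})P_h(e_nk_0k)\,dk=\int_{K_n}\xi(e_nkk_0)\overline{P_h(e_nk)}\,dk=\xi(e_nk_0).
\]
The first assertion follows by homogeneity. The second follows from Lemma \ref{lem:M} (ii) and \eqref{eqn:HJ}.
\end{proof}

We mark operators on $M_\sigma$ with a prime, and write $\sy_q$ for $\sx_q'$.

\begin{proposition}\label{prop:recursion}
If $(p,q)\in\mu$, then
\[
B_\mu\circ\Big(s+2n_F+\sL_p+\sL_q'+\sum_{p_1}(p\,p_1)+\sum_{q_1}(q\,q_1)'\Big)=2\pi B_{\mu\setminus\{(p,q)\}}.
\]
Here $p_1$ runs over the unmatched slots of $\pi$ with the sign of $p$, and $q_1\neq q$ runs over all slots of $\sigma$ with the sign of $q$.
\end{proposition}

\begin{proof}
Let $\e=\e(p)$. Take indices $I$ and $J$ that agree on the other pairs of $\mu$, and put $a=I(p)$ and $b=J(q)$. Apply \eqref{eqn:parts} with $E=E_{ab}^\e$ to $m_I$, to $m_J'$, and to $\Phi_\ur$ times the monomial attached to the unmatched slots. Now sum over $I$ and $J$. The right-hand side gives $-sB_\mu$, and the first term gives $B_\mu\circ\sL_p$.

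In the second term, write $E_{ab}^\e=E_{ba}^{-\e}+(E_{ab}^\e-E_{ba}^{-\e})$. The first summand gives $B_\mu\circ\sL_q'$, and we apply \eqref{eqn:k} to the other. In the second sum of \eqref{eqn:k}, the slot $q$ contributes $nB_\mu$, and each $q_1$ contributes $B_\mu\circ(q\,q_1)'$. In the first sum, each slot other than $q$ produces a contraction of $m'$, which vanishes. The slot $q$ occurs in the first sum only for $F=\R$, and then contributes $-B_\mu$. The scalars add up to $2n_F$.

In the third term, the derivative of the Gaussian gives $-2\pi B_{\mu\setminus\{(p,q)\}}$. The derivative of the factor attached to $p_1$ gives $B_\mu\circ(p\,p_1)$. The derivative of a factor attached to an unmatched slot of $\sigma$ of sign $\e$ contracts that slot with $q$, and so gives zero.
\end{proof}

\subsection{Integrals of Newforms}

For a family $\mathbf j=(j_\e)$, let $B_{\mathbf j}$ belong to the matching that pairs slot $p$ of $\Lambda_\pi^\e$ with slot $p$ of $\Lambda_\sigma^{-\e}$ for $1\leq p\leq j_\e$. Put
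\[
Z_{\mathbf j}=\prod_\e\frac{(2\pi)^{j_\e}}{j_\e!}Z_{j_\e}\left((x_p)_{p\leq j_\e},(y_p+s)_{p\leq j_\e}\right),
\]
where the factor indexed by $\e$ involves the $x_p$ of sign $\e$ and the $y_p$ of sign $-\e$. From now on, $\langle\cdot\rangle$ is applied in both $x$ and $y$.

\begin{proposition}\label{prop:solution}
Let $f(x,y)$ be a polynomial that, for each $\e$, is symmetric in the first $j_\e$ variables $x_p$ of sign $\e$ and in the first $j_\e$ variables $y_p$ of sign $-\e$. Then
\[
B_{\mathbf j}\left(f(\sx,\sy)(m_\pi^\circ\otimes m_\sigma^\circ)\right)=L(s,\pi_\ur\times\sigma_\ur)\,\langle fZ_{\mathbf j}\rangle(X_\pi,X_\sigma).
\]
\end{proposition}

\begin{proof}
By symmetry, $\langle fZ_{\mathbf j}\rangle$ has poles only along $x_p+y_q+s=0$, so the right-hand side is defined. For $\mathbf j=0$, the assertion follows from Lemmata \ref{lem:spectrum} and \ref{lem:average}. Otherwise, fix $\e$ with $j=j_\e\geq1$, and let $\mathbf j^-$ be obtained by lowering $j_\e$ by one. Put $H=\sum_{p\leq j}(x_p+y_p+s)$, in the variables belonging to $\e$.

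Let $\zeta\in M_\pi\otimes M_\sigma$ be fixed by the group $\Sy_j\times\Sy_j$ that permutes these slots. By \eqref{eqn:hecke}, this applies to $\zeta=f(\sx,\sy)(m_\pi^\circ\otimes m_\sigma^\circ)$. Proposition \ref{prop:recursion} with $p=q=j$ gives
\[
B_{\mathbf j}((s+\sx_j+\sy_j+j-1)\zeta)=2\pi B_{\mathbf j^-}(\zeta).
\]
The form $B_{\mathbf j}$ is invariant under the diagonal $\Sy_j$. So $B_{\mathbf j}(\sx_p\zeta)=B_{\mathbf j}((\sx_{p+1}+1)\zeta)$ for $p<j$, and likewise for $\sy$. It follows that
\[
B_{\mathbf j}(H(\sx,\sy)\zeta)=2\pi jB_{\mathbf j^-}(\zeta).
\]
The right-hand side of the proposition obeys the same recursion. Indeed, performing the weighted average over $\Sy_j\times\Sy_j$ first replaces $Z_{j-1}$ by $j^{-2}\KK_{j-1}$, which is $j^{-2}HZ_j$ by Lemma \ref{lem:izergin}. Hence $\langle HfZ_{\mathbf j}\rangle=2\pi j\langle fZ_{\mathbf j^-}\rangle$.

By induction, the two sides agree on every polynomial $Hf$. By Lemma \ref{lem:spectrum}, both vanish on the ideal generated by the $\Sy_\pi\times\Sy_\sigma$-invariant polynomials that vanish at $(X_\pi,X_\sigma)$. This ideal has finite codimension in the ring of permitted $f$. For all but finitely many $s$, the element $H$ is invertible in the quotient, so the two sides agree on every $f$.
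\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Write $\xi_\mu=\xi_\mu(m_\pi^\circ,m_\sigma^\circ)$. The operator $\Delta/(2d_F)$ sends $\xi_\mu$ to the sum of its contractions over all pairs of unmatched slots of opposite signs. By Lemma \ref{lem:M} (i), only pairs with one slot from each representation survive. Therefore
\[
e^{w\Delta/(4\pi d_F)}\xi_\varnothing=\sum_\mu\left(\frac w{2\pi}\right)^{|\mu|}\xi_\mu.
\]
As $\Delta$ commutes with $K_n$, Lemma \ref{lem:average} identifies the left-hand side with the $K_n$-average of $W_\pi^\circ\otimes W_\sigma^\circ\otimes e^{w\Delta/(4\pi d_F)}P$. The integral in the theorem is thus $\sum_\mu(w/2\pi)^{|\mu|}B_\mu(m_\pi^\circ,m_\sigma^\circ)$.

Since both tensors are symmetric, each term is given by Proposition \ref{prop:solution} with $f=1$, and the sum factors over the signs. If $\Lambda_\pi^\e$ and $\Lambda_\sigma^{-\e}$ have $d$ and $d'$ slots, there are $\binom dj\binom{d'}jj!$ matchings of size $j$ between them. Also $\binom dj\binom{d'}j\langle Z_j\rangle=\KK_j$, because $\langle1\rangle=1$ in any number of variables. The factor indexed by $\e$ is therefore $\sum_jw^j\KK_j(X_\pi^\e,X_\sigma^{-\e}+s)$, and Lemma \ref{lem:izergin} completes the proof.
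\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\Phi_j=\frac{\Delta^jP}{j!\,(4\pi d_F)^j}\Phi_\ur,\qquad Q_j(s)=\frac{\Psi(s,W_\pi^\circ,W_\sigma^\circ,\Phi_j)}{L(s,\pi\times\sigma)}.
\]
By Theorem \ref{thm:formula} and \eqref{eqn:Q},
\begin{equation}\label{eqn:generating}
\sum_jQ_j(s)w^j=Q(s)\prod_\e\KK\left(w;X_\pi^\e,X_\sigma^{-\e}+s\right).
\end{equation}
Each $Q_j$ is rational and entire, hence a polynomial. Let $s_0\in\CC$. By Lemma \ref{lem:unlinked}, Proposition \ref{prop:poles} applies to each factor $\KK$, and the corresponding numbers $o$ add up to $\ord_{s=s_0}Q$. So \eqref{eqn:generating} is nonzero at $s_0$ for some $w$. The $Q_j$ thus have no common zero, and there are $A_j\in\CC[s]$ with $\sum_jA_jQ_j=1$.

The central element $\mathcal E=\sum_aE_{aa}^+$ acts on $\pi$ and $\sigma$ by scalars; let $\gamma$ be their sum. By \eqref{eqn:parts}, applying $\mathsf s=-(\mathcal E+\gamma)/n$ to $\Phi$ multiplies $\Psi(s,W,W',\Phi)$ by $s$. This operator preserves the $K_{n-1}$-invariant standard functions. Hence $\Phi=\sum_jA_j(\mathsf s)\Phi_j$ has the required properties.
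\end{proof}

\begin{remark}\label{rem:all}
For $\pi$ and $\sigma$ of Langlands type, the quotients $\Psi(s,W_\pi^\circ,W_\sigma^\circ,R\Phi_\ur)/L(s,\pi\times\sigma)$ with $R$ a polynomial make up exactly the ideal generated by the $Q_j$. Indeed, we may project $R$ onto the $K_{n-1}$-fixed vectors in the $K_n$-types that occur in $\PP_{c(\pi)+c(\sigma)}$. The zonal harmonics of these types are, up to nonzero scalars, the harmonic projections of the $\Delta^jP$. So the projection of $R$ is a linear combination of the $(v\,{}^t\overline v)^i\Delta^jP$. Finally, $(v\,{}^t\overline v)^i\Phi_j\in\CC[\mathsf s]\Phi_j$.
\end{remark}

\begin{example}
Let $F=\R$, $\pi=\sgn|\cdot|^t\boxplus\sgn|\cdot|^{-t}$ with $\Re(t)\geq0$, and $\sigma=\sgn\boxplus1$. Then $(2\pi)^2Q_0=s^2-t^2$, $(2\pi)^2Q_1=2s-1$, and the other $Q_j$ vanish. These polynomials are coprime unless $t=1/2$, in which case $\pi$ is reducible. So irreducibility cannot be omitted from Theorem \ref{thm:main}.
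\end{example}

\subsection{Strong Test Vectors in Closed Form}

Superimpose the diagrams $\Lambda_\pi^\e$ and $\Lambda_\sigma^{-\e}$ for each $\e$, and let $\nu$ consist of their common boxes. We regard $\nu$ as a subset of both $\Lambda_\pi$ and $\Lambda_\sigma$, and also as a matching. Let $\nu!$ be the product of the factorials of its column heights.

For a slot $p$ of either representation, let $r(p)$ be the number of boxes above $p$ in its column, and let $r_\nu(p)$ be the number of these that lie outside $\nu$. Write $\sL^\alpha=\prod_p\sL_p^{\alpha(p)}$, in any fixed order. We show below that $\ell(\sL^rm_\pi^\flat)\neq0$. We may therefore normalise $m_\pi^\flat$ by $\ell(\sL^rm_\pi^\flat)=1$, and similarly for $\sigma$. The components of $m_\pi^\flat$ span the minimal $K_n$-type of $\pi$, although we do not need this fact.

Let $U\subset(\CC^n)^{\otimes\nu}$ consist of the tensors that have vanishing contractions, are alternating in the columns, and are isotypic for the Specht module of shape $\nu$. It is an irreducible representation of $K_n$; see \cite[Chapter V]{Wey39} for $\mathrm O(n)$ and \cite[\S1]{Koi89} for $\mathrm U(n)$. By the classical branching laws, it is a sum of pairwise inequivalent irreducible representations $U_i$ of $K_{n-1}$. Choose any $u_i\in U_i$ with $\|u_i\|^2=\dim U_i$, and let $u=(u_I)$ be their sum. Define
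\[
W_\pi^\nu=\sum_Iu_I\left(\sL^{r_\nu}m_\pi^\flat\right)_I,\qquad W_\sigma^\nu=\sum_I\overline{u_I}\left(\sL^{r_\nu}m_\sigma^\flat\right)_I,
\]
where $I:\nu\to\{1,\ldots,n\}$ is extended by the value $n$ on the remaining slots.

\begin{theorem}\label{thm:explicit}
For all induced representations of Langlands type $\pi$ and $\sigma$ of $\GL_n(F)$,
\[
\Psi\left(s,W_\pi^\nu,W_\sigma^\nu,\frac{(2\pi)^{\deg Q-|\nu|}}{\nu!}P_{c(\pi)+c(\sigma)-2|\nu|}\Phi_\ur\right)=L(s,\pi\times\sigma).
\]
\end{theorem}

\begin{proof}
We begin with arbitrary nonzero $m_\pi^\flat$ and $m_\sigma^\flat$, and put $\gamma_\pi=\ell(\sL^rm_\pi^\flat)$ and $\gamma_\sigma=\ell(\sL^rm_\sigma^\flat)$. Filter the algebra generated by $\Sy_\pi$ and the $\sL_p$ by the number of factors $\sL_p$. Conjugation by $\Sy_\pi$ permutes the $\sL_p$. They commute modulo terms of lower degree, because the $\sx_p$ commute.

Suppose that $a\mapsto\ell(am_\pi^\flat)$ vanishes in degrees less than $h$. Then $\ell(\sL^\alpha m_\pi^\flat)$, for $|\alpha|=h$, is alternating in the entries of $\alpha$ in each column. It vanishes unless these entries are distinct, which requires $h\geq|r|$. By induction, $\ell(am_\pi^\flat)=0$ whenever $a$ has degree less than $|r|$. For $|\alpha|=|r|$, the value $\ell(\sL^\alpha m_\pi^\flat)$ is zero unless $\alpha$ is obtained from $r$ by a permutation within the columns. In that case it is $\gamma_\pi$ times the sign of the permutation.

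Put $m=\sL^{r_\nu}m_\pi^\flat$ and $h_\pi=|r|-|r_\nu|$, and define $m'$ and $h_\sigma$ likewise. For $p\in\nu$, let $e(p)$ be the number of boxes of $\Lambda_\pi\setminus\nu$ in the column of $p$. Let $V=\prod(x_p-x_q)$, the product being over all $p$ above $q$ in a column of $\nu$. The previous paragraph gives
\[
f(x):=\sum_\alpha(-1)^{|\alpha|}\ell(\sL^\alpha m)x^\alpha=\gamma_\pi V\prod_{p\in\nu}x_p^{e(p)},
\]
where $\alpha$ is supported on $\nu$ and $|\alpha|=h_\pi$. Indeed, in a column with $h$ boxes in $\nu$ and $e$ further boxes, $\alpha$ must take the values $e,\ldots,e+h-1$. Their sum is $\binom h2+he$, and their increasing arrangement has sign $(-1)^{he}$. Define $f'$ from $\sigma$ in the same way.

If two superimposed columns have heights $h$ and $h+e$, they contribute $h+2\binom h2+he=h(h+e)$ to $|\nu|+h_\pi+h_\sigma$. Summing over the columns gives
\[
|\nu|+h_\pi+h_\sigma=\sum_{(i,j)}\min\{|S_i|,|S_j'|\}=\deg Q.
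\]

By Proposition \ref{prop:recursion}, $B_\nu$ is $(2\pi)^{|\nu|}B_\varnothing$ composed with a product of the operators $(s+\sL_p+\sL_p'+a_p)^{-1}$ for $p\in\nu$, where each $a_p$ has degree zero. Expand these in powers of $1/s$, and apply Lemma \ref{lem:average} and \eqref{eqn:Q}. For a sign-preserving permutation $\tau$ of $\nu$, we find that the rational function $B_\nu(\tau m,m')/L(s,\pi\times\sigma)$ has the limit
\[
(2\pi)^{|\nu|-\deg Q}\sum_{\alpha,\beta}(\tau f)_\alpha f_\beta'\prod_{p\in\nu}\binom{\alpha(p)+\beta(p)}{\alpha(p)}
\]
at infinity, where subscripts denote coefficients. It is entire, so it equals this constant.

Let $(\cdot,\cdot)$ be the bilinear form for which the monomials are orthonormal. By Vandermonde's convolution, the last sum is $((\tau f)(1+x),f'(1+x))$. A monomial of $f(1+x)$ has distinct exponents in each column, all smaller than the height of that column in $\Lambda_\pi$. So the exponent $i$ occurs among the slots of sign $\e$ at most as often as there are boxes in row $i+1$ of $\Lambda_\pi^\e$. This bound is unchanged by $\tau$, and the analogous bound holds for $f'$.

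In a monomial common to both polynomials, the exponent $i$ therefore occurs at most as often as there are boxes in row $i+1$ of $\nu$. Counting the slots forces equality, so the monomial has degree $\deg V$. Only the terms of lowest degree contribute, and
\begin{equation}\label{eqn:specht}
B_\nu(\tau m,m')=(2\pi)^{|\nu|-\deg Q}\gamma_\pi\gamma_\sigma(\tau V,V)L(s,\pi\times\sigma),\qquad(V,V)=\nu!.
\end{equation}

For a moment, take $\sigma$ to be the complex conjugate of $\pi$, with $m_\sigma^\flat=\overline{m_\pi^\flat}$. Then $\nu=\Lambda_\pi$, and $B_\nu(m,m')=\sum_I\Psi(s,m_I,\overline{m_I},\Phi_\ur)$ is positive for large real $s$. So $\gamma_\pi\neq0$, as claimed above.

Return to general $\sigma$, with $\gamma_\pi=\gamma_\sigma=1$. Let $\mathsf e$ be the central idempotent of the Specht module of shape $\nu$. The polynomial $V$ generates this module, so \eqref{eqn:specht} gives $B_\nu(\mathsf em,m')=B_\nu(m,m')$. In the slots of $\nu$, the tensor $m$ already has vanishing contractions and is alternating in the columns. Hence $\xi_\nu(\mathsf em,m')(e_n)$ is obtained by pairing these slots of $m$ and $m'$ through the orthogonal projection onto $U$.

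By Schur orthogonality and the choice of $u$, this projection is the $K_{n-1}$-average of $u\otimes\overline u$. So $\xi_\nu(\mathsf em,m')(e_n)$ is the $K_{n-1}$-average of $W_\pi^\nu\otimes W_\sigma^\nu$. As the reproducing kernel is $K_{n-1}$-invariant, Lemma \ref{lem:average} gives
\[
\Psi\left(s,W_\pi^\nu,W_\sigma^\nu,P_{c(\pi)+c(\sigma)-2|\nu|}\Phi_\ur\right)=B_\nu(m,m').
\]
The theorem now follows from \eqref{eqn:specht} with $\tau=1$.
\end{proof}

\section{Nonarchimedean Newforms}\label{sect:padic}

Now let $F$ be nonarchimedean, with ring of integers $\mathcal O$, maximal ideal $\pp$, and uniformiser $\varpi$, and let $\psi$ be unramified. In the proof of Theorem \ref{thm:main}, the action of the centre on $\Phi$ supplied every polynomial in $s$. Here it supplies only Laurent polynomials in $q^{-ns}$, and this is the source of the counterexample.

\begin{proof}[Proof of Theorem \ref{thm:padic}]
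As $q\geq4$, there is a unitary character $\chi$ of conductor $\pp$ whose square is ramified. Let
\[
\pi=\chi\boxplus\chi\boxplus1\boxplus\cdots\boxplus1,\qquad\sigma=\chi\boxplus\chi^{-1}\boxplus1\boxplus\cdots\boxplus1.
\]
Both are irreducible and tempered, of conductor $\pp^2$. Put $T=q^{-s}$, and let $\mathcal I\subset\CC(T)$ be the space of all quotients $\Psi(s,W_\pi^\circ,W_\sigma^\circ,\Phi)/L(s,\pi\times\sigma)$. We must show that $1\notin\mathcal I$.

We first show that $\mathcal I$ spans a space of dimension at most two over $\CC(T^n)$. Let $K_0$ consist of the $k\in\GL_n(\mathcal O)$ with $k_{n,1},\ldots,k_{n,n-1}\in\pp^2$. The product of the newforms transforms under $K_0$ by $\chi^2(k_{n,n})$. After averaging, we may assume that $\Phi(vk)=\chi^{-2}(k_{n,n})\Phi(v)$. Then $\Phi$ vanishes at $0$, so it is a finite sum of dilates of such functions supported on primitive vectors. Dilation by $\varpi$ multiplies $\Psi$ by a constant times $T^{\pm n}$.

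The group $K_0$ has three orbits on primitive vectors, according as the least valuation of $v_1,\ldots,v_{n-1}$ is $0$, $1$, or at least $2$. The first contains $(1,0,\ldots,0)$, which is fixed by $\diag(1,\ldots,1,a)$ for all $a\in\mathcal O^\times$. So $\Phi$ vanishes on it. Each of the other two supports at most a line of functions, which proves the bound.

Next we exhibit two elements of $\mathcal I$. We have
\[
L(s,\pi_\ur\times\sigma_\ur)=(1-T)^{-(n-2)^2},\qquad L(s,\pi\times\sigma)=(1-T)^{-(n-2)^2-2},
\]
and the same holds for the contragredients. As newforms are weak test vectors \cite[Theorem 1.1 (i)]{Jo21}, $\mathcal I$ contains $f_1=(1-T)^2$.

Let $w_n$ be the long Weyl element. By the uniqueness of newforms \cite{JPSS81}, the function $g\mapsto W_\pi^\circ(w_n\,{}^tg^{-1})$ is a nonzero multiple of the translate of $W_{\widetilde\pi}^\circ$ by $\diag(\varpi^2,\ldots,\varpi^2,1)$. The same translation occurs for $\sigma$, so a change of variables moves it onto the Schwartz function. Apply the local functional equation \cite[Theorem 2.7]{JPSS83} to the weak test vector for $\widetilde\pi\times\widetilde\sigma$. It shows that $\mathcal I$ contains $f_2=T^e(1-qT)^2$ for some $e\in\Z$.

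It remains to check that $1$, $f_1$, and $f_2$ are linearly independent over $\CC(T^n)$. Use the basis $1,T,\ldots,T^{n-1}$. A dependence would force $\{e,e+1,e+2\}\equiv\{0,1,2\}\pmod n$. It would also force the ratio of the coordinates of $f_2$ at $T^2$ and at $T$ to be $-1/2$. If $e\equiv0$, this ratio is $-q/2$. The cases $e\equiv1$ and $e\equiv2$ arise only for $n=3$, and give $-2q$ and $q^{-2}T^{-3}$. None of these is $-1/2$, so $1\notin\mathcal I$.
\end{proof}

\section{Global Applications}\label{sect:global}

Let $F$ be a number field of absolute discriminant $D$. We use the global newforms and the Eisenstein series $E(g,s;\Phi,\omega)$ of \cite[\S8]{HJ24}, and write $\Lambda(s,\pi\times\sigma)=\prod_vL(s,\pi_v\times\sigma_v)$.

\begin{corollary}
Let $\pi$ and $\sigma$ be cuspidal automorphic representations of $\GL_n(\A_F)$ of coprime conductors, with global newforms $\varphi_\pi^\circ$ and $\varphi_\sigma^\circ$. There is a factorisable $\Phi\in\mathscr S(\A_F^n)$, standard at each infinite place, such that
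\[
\int_{\mathrm Z_n(\A_F)\GL_n(F)\backslash\GL_n(\A_F)}\varphi_\pi^\circ(g)\varphi_\sigma^\circ(g)E(g,s;\Phi,\omega_\pi\omega_\sigma)\,dg=D^{n(n-1)s/2}\Lambda(s,\pi\times\sigma).
\]
\end{corollary}

\begin{proof}
By the unfolding in \cite[\S8.1]{HJ24}, the integral is a positive constant times
\[
D^{n(n-1)s/2}\prod_v\Psi(s,W_{\pi_v}^\circ,W_{\sigma_v}^\circ,\Phi_v)
\]
for large $\Re(s)$. At a finite place, one of $\pi_v$ and $\sigma_v$ is unramified. The na\"ive and true $L$-functions then coincide, and we take the weak test vector of \cite{Jo21}. At an infinite place, we take $\Phi_v$ from Theorem \ref{thm:main}. Rescaling $\Phi$ removes the constant.
\end{proof}

\end{document}
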